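\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\N}{\mathsf N}
\newcommand{\Umn}{U_q(\widehat{sl}(m|n))}
\newcommand{\Uq}{U_q(\widehat{sl}(2|1))}
\newcommand{\po}[1]{(#1)_\infty}
\newcommand{\nor}[1]{{:}\,#1\,{:}}
\newcommand{\Cin}{\mathrm{Co}_{\rm in}}
\newcommand{\Cout}{\mathrm{Co}_{\rm out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title{Submodules of the level-one Fock modules of $\Umn$ and closed
formulae for the one-point functions of the $q$-deformed supersymmetric
$t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
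\maketitle

\begin{abstract}
We determine all submodules of the level-one bosonic Fock modules of $\Umn$,
for all $m\ne n$ and every $q$ which is not a root of unity. We compute the
characters of the composition factors and identify families of highest
weight modules among them. The case $(m,n)=(2,1)$ proves the irreducibility
conjectures of Kimura, Shiraishi and Uchiyama, as amended by Yang and Zhang.
We then prove that the traces defining the one-point functions of the
$q$-deformed supersymmetric $t$-$J$ model converge, and we evaluate them in
closed form.
\end{abstract}

\section{Introduction}

The vertex operator approach to an integrable lattice model \cite{DFJMN,JM}
expresses correlation functions as traces over irreducible highest weight
modules. To obtain numbers from it one has to do two things. The modules
must be identified with spaces of free fields, and the contour integrals
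produced by the free fields must be evaluated. For the XXZ chain the first
step is the theorem of Frenkel and Jing \cite{FJ}, and the second leads to
Baxter's product for the staggered polarization \cite{Ba}. Koyama \cite{Ko}
treated $U_q(\widehat{sl}(n))$ in the same way.

For superalgebras both steps have remained incomplete. Kimura, Shiraishi and
Uchiyama \cite{KSU} bosonized $\Umn$ at level one by deforming the
construction of \cite{BCMN}. Their Fock modules can be reducible. For $\Uq$
they conjectured that the generic ones are irreducible, and that in the
other cases the kernel and cokernel of a fermionic zero mode are
irreducible. Yang and Zhang \cite{YZ} corrected the highest weights in the
second conjecture. Assuming the corrected statement (their Conjecture 1),
they wrote the one-point functions of the $q$-deformed supersymmetric
$t$-$J$ model as triple series of double contour integrals. The construction
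was carried to higher rank in \cite{YZ2,Koj}. Bezerra and Mukhin \cite{BM},
who extended it to toroidal algebras, still record the structure of the
level-one modules as conjectural. At $q=1$, the integrable level-one modules
were constructed by Kac and Wakimoto \cite{KW}, who related their characters
to Appell's function.

In this paper we carry out both steps. In section 3 we find the whole
submodule lattice of the Fock modules, in every rank and for every $q$ that
is not a root of unity (theorem \ref{sub}). We then determine highest
weights (theorem \ref{hw}) and characters. The conjectures of \cite{KSU,YZ}
are the case $m=2$ of corollary \ref{n=1}. Our tool is the vacuum space of
the Heisenberg subalgebra. This idea is due to Lepowsky and Wilson
\cite{LW}, and was adapted to quantum affine algebras in \cite{BV,J}. What
makes it work here is that the operators induced on the vacuum space
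generate an undeformed Clifford algebra with at most $n$ generators removed.
No specialization to $q=1$ is used. In section 4 we perform all the
integrations in the one-point functions of \cite{YZ} (theorem \ref{corr}).
The answer involves only single series and Baxter's product.

\section{Preliminaries}

This section fixes the notation and recalls the formulae of \cite{KSU}.
Throughout, $m,n\ge1$, $m\neq n$, and $q=e^\hbar$ is not a root of unity.
We put $q^x=e^{\hbar x}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$.

\subsection{Quantum affine superalgebra $\Umn$}

Let $\nu_i=1$ for $1\le i\le m$ and $\nu_i=-1$ for $m<i\le m+n$. The
symmetric Cartan matrix $(a_{ij})_{1\le i,j<m+n}$ is tridiagonal, with
$a_{ii}=\nu_i+\nu_{i+1}$ and $a_{i,i+1}=-\nu_{i+1}$. The three-term
recursion for tridiagonal determinants gives
\begin{equation}\label{det}
\det(a_{ij})=\pm(m-n)\ne0,\qquad
\det([a_{ij}r])=\pm[r]^{m+n-2}[(m-n)r]\neq0\quad(r=1,2,\dots).
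\end{equation}
The algebra $\Umn$ has Drinfeld generators $X^{\pm,i}_r$, $h^i_r$,
$K^i=q^{h^i_0}$ $(1\le i<m+n)$, $\gamma^{\pm1/2}$ and $d$, of which only
the $X^{\pm,m}_r$ are odd. The relations are listed in \cite{Y,KSU}. The
Chevalley generators are $e_i=X^{+,i}_0$, $f_i=X^{-,i}_0$, $t_i=K^i$ for
$i\ge1$, together with $t_0=\gamma\prod_i(K^i)^{-1}$, $e_0$ and $f_0$. Up to
an invertible Cartan factor, $e_0$ is an iterated $q^{\pm1}$-bracket of
$X^{-,1}_1$ with $f_2,\dots,f_{m+n-1}$, and $f_0$ is built in the same way
from $X^{+,1}_{-1}$.

The two sets of generators generate the same algebra \cite{Y}, and this
holds at our numerical values of $q$. Indeed, brackets with the $e_i$ and
$f_i$ recover $X^{\mp,1}_{\pm1}$, and hence $h^1_{\pm1}$. One then moves
along the Dynkin diagram by commuting with the $h^i_{\pm1}$, dividing only
by nonzero $q$-integers.

For $\lambda=\sum_i\lambda^i\Lambda_i$, let $V(\lambda)$ be the irreducible
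module generated by a weight vector $v$ with $e_iv=0$ and
$t_iv=q^{\lambda^i}v$ for $0\le i<m+n$. We set $\Lambda_{m+n}=\Lambda_0$.
Modules which differ by a shift of $d$ or of the parity are identified.

\subsection{Bosonization at level one}

We use two mutually commuting families of oscillators,
\[
[h^i_r,h^{j}_s]=\delta_{r+s,0}\frac{[a_{ij}r][r]}{r}\quad(1\le i,j<m+n),
\qquad
[c^i_r,c^{j}_s]=\delta_{ij}\delta_{r+s,0}\frac{[r]^2}{r}\quad(1\le i,j\le n).
\]
A Fock space is labelled by $x\in\C^{m+n}$ and $l\in\C^n$. On it
$h^i_0=x_i-x_{i+1}$ and $c^j_0=l_j$. The operator $e^{Q_i}$ adds $\nu_i$ to
$x_i$ and $-\nu_{i+1}$ to $x_{i+1}$, and $e^{Q_{c^j}}$ adds $1$ to $l_j$. Set
\[
h_i(z;\kappa)=Q_i+h^i_0\ln z-\sum_{r\ne0}\frac{h^i_r}{[r]}q^{-\kappa|r|}z^{-r},
\]
define $c^j(z;\kappa)$ likewise, and put
\[
\eta^j(z)=\nor{e^{c^j(z;0)}},\qquad \xi^j(z)=\nor{e^{-c^j(z;0)}},\qquad
\chi^j(z)=\frac{\xi^j(qz)-\xi^j(q^{-1}z)}{(q-q^{-1})z}.
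\]
We always take $x=(k,\,l+\sigma)$ with $k\in\Z^m$ and $\sigma\in\Z^n$. Then
the currents below contain only integer powers of $z$.

\begin{Theorem}[{\cite[Proposition 2.1]{KSU}}]\label{bos}
The oscillators $h^i_r$, the scalar $\gamma=q$ and the currents
\[
X^{\pm,i}(z)=\sum_rX^{\pm,i}_rz^{-r-1}
=\nor{e^{\pm h_i(z;\pm1/2)}}\;Z^{\pm,i}(z)\,\varepsilon^\pm_i
\]
represent $\Umn$. Here
\[
\begin{array}{llll}
i<m: & Z^{+,i}=1, & Z^{-,i}=1, & \varepsilon_i^\pm=\pm(-1)^{k_i};\\
i=m: & Z^{+,i}=\eta^1, & Z^{-,i}=\chi^1, &
 \varepsilon_i^\pm=(-1)^{k_1+\dots+k_{m-1}};\\
i=m+j,\ j\ge1: & Z^{+,i}=\chi^j\eta^{j+1}, & Z^{-,i}=\eta^j\chi^{j+1}, &
 \varepsilon_i^\pm=\pm1.
\end{array}
\]
\end{Theorem}

Let $\cH=\C[h^i_{-r}:r>0]$, and let $\cC_l$ be the Fock space of the $c^j$
with charges $l$. Write $|k|=\sum k_i$ and $|l|=\sum l_j$. Fix
$\sigma\in\Z^n$, $\tau\in\C^n$ and $\alpha\in\Z-|\tau|$. The currents
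preserve the \emph{Fock module}
\[
F=\bigoplus_{k\in\Z^m,\ l\in\tau+\Z^n,\ |k|-|l|=\alpha}F_{k,l},\qquad
F_{k,l}=\cH\otimes\cC_l .
\]
The vacuum vector of the sector $F_{k,l}$ is denoted by $|k,l\rangle$. If
$\N$ is the oscillator degree, then
\begin{equation}\label{d}
-d=\N+\tfrac12\sum_ik_i(k_i+1)-\sum_j\sigma_jl_j
\end{equation}
satisfies $[d,h^i_r]=rh^i_r$ and $[d,X^{\pm,i}_r]=rX^{\pm,i}_r$, as one sees
by counting powers of $z$.

The root lattice permutes the sectors simply transitively. Hence a rescaling
$X^{\pm,i}\to b_i^{\pm1}X^{\pm,i}$ by constants is undone by rescaling the
sectors, and gives an isomorphic module. The parameter $\beta$ of
\cite{KSU,YZ} is a common shift of the $x_i$ and has only this effect.

For $n=1$, $\sigma=0$, $\tau=-\alpha$ we write $F=F_\alpha$. When $m=2$ this
is the module $F_{(\alpha;\beta)}$ of those papers. As in \cite{KSU}, and as
the characters in \cite{YZ} require, it is generated by the three families
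$h^1_{-r},h^2_{-r},c_{-r}$.

\subsection{Level-one vertex operators of $\Uq$}

For $(m,n)=(2,1)$ put $h^{*1}_r=-h^2_r$,
$h^{*2}_r=-h^1_r-(q^r+q^{-r})h^2_r$, $Q^*_1=-Q_2$ and $Q^*_2=-Q_1-2Q_2$.
With the graded brackets written out, the type I vertex operators of
\cite{KSU,YZ} are
\begin{equation}\label{VO}
\begin{aligned}
\phi_3(z)&=\nor{e^{-h^*_2(q^2z;-1/2)}}\,\eta(q^2z)(-1)^{k_2},&
\phi_2&=q^{-1}f_2\phi_3-\phi_3f_2,&
\phi_1&=\phi_2f_1-qf_1\phi_2,\\
\phi^*_1(z)&=\nor{e^{h^*_1(qz;-1/2)}}\,(-1)^{k_2},&
\phi^*_2&=f_1\phi^*_1-q^{-1}\phi^*_1f_1,&
\phi^*_3&=q^{-1}\phi^*_2f_2+f_2\phi^*_2 .
\end{aligned}
\end{equation}

\section{Structure of the level-one $\Umn$-modules}

In this section we reduce the submodule problem to one about free fermions,
and solve it.

\subsection{Reduction to free fermions}

The oscillators $rc^j_r/[r]$ obey the undeformed Heisenberg relations. So
$\eta^j$ and $\xi^j$ are ordinary free fermions on
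$\cC=\bigoplus_{l\in\tau+\Z^n}\cC_l$. With $r$ running over $\tau_j+\Z$, we
have
\begin{equation}\label{modes}
\eta^j(z)=\sum_r\eta^j_{-r}z^{r-1},\qquad
\xi^j(z)=\sum_r\xi^j_rz^{-r},\qquad
\chi^j(z)=-\sum_r[r]\,\xi^j_rz^{-r-1}.
\end{equation}
For fixed $j$ the only nonzero anticommutators are
$\{\xi^j_r,\eta^j_{-r}\}=1$. Modes with different $j$ commute.

We use the boson-fermion correspondence \cite[Lecture 5]{KR} in the
following form. Call a pair $(j,r)$ with $r\in\tau_j+\Z$ a \emph{site}. In
the vacuum of $\cC_l$ the occupied sites are those with $l_j-r\ge0$. The
space $\cC$ has a basis indexed by all configurations which differ from a
vacuum at finitely many sites. The operator $\eta^j_{-r}$ fills the site
$(j,r)$, up to sign, and raises $l_j$ by one; it gives zero if the site is
already occupied. The operator $\xi^j_r$ empties the site in the same way.

\begin{Proposition}\label{red}
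The submodules of $F$ are exactly the spaces
$\bigoplus_{k,l}\cH\otimes\Omega_l$, where
$\Omega=\bigoplus_l\Omega_l$ is a charge-graded subspace of $\cC$ stable
under all modes of $\eta^j(z)$ and $\chi^j(z)$, $1\le j\le n$.
\end{Proposition}

\begin{proof}
Such a space is a submodule by theorem \ref{bos}. Indeed, on a given vector
a mode of a current is a finite sum of products of modes of its factors.

Conversely, let $M$ be a submodule. By (\ref{det}), and because $q$ is not a
root of unity, the $K^i$ separate the sectors. Thus $M=\bigoplus M_{k,l}$.
By (\ref{det}) again, each derivation $\partial/\partial h^j_{-r}$ of $\cH$
is a linear combination of the $h^i_r$. A subspace of $\cH\otimes\cC_l$
which is stable under all these derivations and under multiplication by
$\cH$ contains the Taylor coefficients of its elements. Therefore
$M_{k,l}=\cH\otimes\Omega_{k,l}$ for a subspace $\Omega_{k,l}\subset\cC_l$.

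Take $\omega\in\Omega_{k,l}$. Apply $X^{\pm,i}(z)$ to $1\otimes\omega$ and
take the constant term in $\cH$. The result is $Z^{\pm,i}(z)\omega$, up to a
sign and a power of $z$. So every mode of $Z^{\pm,i}(z)$ maps
$\Omega_{k,l}$ into the space $\Omega_{k',l'}$ of the target sector.

For $i<m$ we have $Z^{\pm,i}=1$, and the corresponding shifts connect all
$k$ with $|k|=\alpha+|l|$. Hence $\Omega_{k,l}=\Omega_l$ is independent of
$k$. The case $i=m$ shows that $\Omega$ is stable under the modes of
$\eta^1$ and $\chi^1$.

Suppose that $\Omega$ is stable under the modes of $\eta^j$ and $\chi^j$,
where $j<n$. Choose $r\in\tau_j+\Z$ with $[r]\ne0$. Then $\Omega$ is stable
under $\eta^j_{-r}$ and $\xi^j_r$, and
\[
\{\eta^j_{-r},Z^{+,m+j}(z)\}=-[r]z^{-r-1}\eta^{j+1}(z),\qquad
\{\xi^j_r,Z^{-,m+j}(z)\}=z^{r-1}\chi^{j+1}(z).
\]
Induction on $j$ completes the proof.
\end{proof}

\subsection{The submodule lattice}

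Call a site $(j,r)$ \emph{special} if $[r]=0$. Since $q$ is not a root of
unity, each $j$ has at most one special site $(j,r_j)$. It has one precisely
when $j$ belongs to
\[
J=\{j:\ q^{2\tau_j}\in q^{2\Z}\}.
\]
If $\tau_j\in\Z$, then $r_j=0$. For $A\subset J$ define
\[
F^A=\bigcap_{j\in A}\Ker\eta^j_{-r_j}\subset F,\qquad
V^A=F^A\Big/\sum_{j\in J\setminus A}F^{A\cup\{j\}},
\]
where $\eta^j_{-r_j}$ acts on the factor $\cC_l$ of each sector and
$F^\emptyset=F$.

\begin{Theorem}\label{sub}
The map $\mathcal U\mapsto\sum_{A\in\mathcal U}F^A$ is a lattice isomorphism
from the upward closed families of subsets of $J$ onto the
$\Umn$-submodules of $F$. In particular:
\begin{enumerate}
\item[(i)] The $V^A$ are irreducible, and they are the $2^{\#J}$ composition
factors of $F$.
\item[(ii)] $F$ is irreducible if and only if $J=\emptyset$.
\item[(iii)] $F$ is indecomposable. Its only irreducible submodule is $F^J$,
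and its only irreducible quotient is $V^\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (\ref{modes}), the operators in proposition \ref{red} can fill any site,
and can empty exactly the non-special sites. Let $\Omega$ be graded and
stable under them.

Two distinct configurations of the same charge $l$ differ at a non-special
site. This is because $l_j$ and the other occupation numbers determine the
occupation of $(j,r_j)$. At a non-special site both projections
$\eta^j_{-r}\xi^j_r$ and $\xi^j_r\eta^j_{-r}$ preserve $\Omega$. A finite
product of them isolates any one basis vector occurring in a given element
of $\Omega_l$. Hence $\Omega$ is spanned by basis vectors.

Define the \emph{type} of a basis vector as the set of $j\in J$ for which
$(j,r_j)$ is occupied. Any two configurations differ at finitely many sites.
So from a basis vector of type $A$ one reaches exactly the basis vectors
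whose type contains $A$. All types occur. The stable graded subspaces are
therefore in bijection with the upward closed families of types.

Finally, $\Ker\eta^j_{-r_j}$ is spanned by the basis vectors whose type
contains $j$. So $F^A$ corresponds to the family of all sets containing $A$.
Statements (i)--(iii) are read off from the lattice.
\end{proof}

\noindent{\it Remark.} The hypothesis $m\neq n$ was used only through
(\ref{det}). Suppose the oscillators and zero modes $h^i_r$ are enlarged to
a nondegenerate system, as for $\widehat{gl}(m|n)$, and $\cH$ is enlarged
accordingly. Then the same proofs apply, also when $m=n$.

\subsection{Highest weight modules}

Let $\sigma=0$. The vector $|k,l\rangle$ lies in a unique Fock module, and
its type is $A=\{j\in J:l_j-r_j\ge0\}$. Denote the corresponding factor
$V^A$ by $V[k,l]$. Below, exponents indicate repeated entries.

\begin{Theorem}\label{hw}
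For $0\le i\le m$, $1\le s\le n$ and every $a\in\C$, we have
\begin{align}
V[(0^i,(-1)^{m-i}),((-1)^n)]&\cong V(\Lambda_i),\label{hw1}\\
V[(0^m),(0^{s-1},-a,(-1)^{n-s})]&\cong
V(a\Lambda_{m+s-1}+(1-a)\Lambda_{m+s}).\label{hw2}
\end{align}
\end{Theorem}

\begin{proof}
The vector $v=|k,l\rangle$ has the stated weight, and its image in the
irreducible module $V^A$ is nonzero. We show that every $e_t$ kills this
image.

By (\ref{d}) we have $-d\ge0$ on $F$. The subspace $d=0$ of $F_{k',l'}$ is
$\C|k',l'\rangle$ if $k'\in\{0,-1\}^m$, and is zero otherwise. Since $dv=0$
and $[d,e_0]=e_0$, we get $e_0v=0$. For $t\ge1$, the vector $e_tv$ lies in
the subspace $d=0$ of the target sector $F_{k',l'}$. There are three cases.

If $t<m$, or if $t=m$ in (\ref{hw2}), then $k'\notin\{0,-1\}^m$, so
$e_tv=0$.

If $t=m+j$ with $1\le j<s$ in (\ref{hw2}), then $j\in A$ and $l'_j=-1$. Thus
$|k',l'\rangle\notin F^A$. As $F^A$ is a submodule, $e_tv=0$.

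Otherwise $t=m+j$ with $j\ge0$, $l_{j+1}=-1$ and $l'_{j+1}=0$. Then
$j+1\notin A$ and $e_tv\in F^{A\cup\{j+1\}}$, which is zero in $V^A$.
\end{proof}

For $n=1$ put $\lambda_\alpha=(1-\alpha)\Lambda_0+\alpha\Lambda_m$, and for
$\alpha\in\Z$ put
\[
\mu_\alpha=\lambda_\alpha\ \ (\alpha\le0),\qquad
\mu_\alpha=\Lambda_\alpha\ \ (0\le\alpha\le m),\qquad
\mu_\alpha=\lambda_{\alpha-m+1}\ \ (\alpha\ge m).
\]

\begin{Corollary}\label{n=1}
Let $n=1$. If $q^{2\alpha}\notin q^{2\Z}$, then
$F_\alpha\cong V(\lambda_\alpha)$. Otherwise $F_\alpha$ has length two. If
$\alpha\in\Z$, then $\Ker\eta_0\cong V(\mu_\alpha)$ is the only nonzero
proper submodule, and there is a non-split exact sequence
\[
0\longrightarrow V(\mu_\alpha)\longrightarrow F_\alpha\longrightarrow
V(\mu_{\alpha+m-1})\longrightarrow0 .
\]
\end{Corollary}

\begin{proof}
After theorem \ref{sub} and (\ref{hw2}), only the highest weights for
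$\alpha\in\Z$ remain to be found. Formula (\ref{hw2}) identifies the
submodule for $\alpha\le0$ and the quotient for $\alpha\ge1$. Formula
(\ref{hw1}) identifies the quotient for $1-m\le\alpha\le1$.

Now let $1\otimes\eta_0$ map $F_{k,l}$ to $F_{k+(1^m),l+1}$. This leaves the
$h^i_0$ unchanged and shifts $d$ by a constant. It commutes with
$X^{\pm,i}$ up to a sign depending only on $i$, because $\eta_0$
anticommutes with $\eta(z)$ and $\chi(z)$. These signs are removed by
rescaling the sectors. The image is $\Ker\eta_0$, since
$\{\xi_0,\eta_0\}=1$. So the quotient of $F_\alpha$ is isomorphic to the
submodule of $F_{\alpha+m-1}$, which gives the remaining cases.
\end{proof}

For $m=2$ this proves Conjecture 1 of \cite{YZ}, which is the amended
Conjecture 2.2 of \cite{KSU}. It also proves Conjecture 2.1 of \cite{KSU},
and shows that at a numerical $q$ its hypothesis $\alpha\notin\Z$ has to be
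read as $q^{2\alpha}\notin q^{2\Z}$. The two conditions agree for real
$\alpha$ and $|q|\ne1$. The direct sum in \cite[Theorem 3]{YZ} holds for
vector spaces but not for modules.

\medskip
\noindent{\it Remark.} For $n\ge2$ take $\sigma=0$ and $\tau=(-a,\dots,-a)$.
These are the charges attached in \cite{BM} to the weight
$(1-a)\Lambda_0+a\Lambda_m$. If $q^{2a}\notin q^{2\Z}$, then $F$ is
irreducible. It is not a highest weight module, because its set of weights
is invariant under translation by the $(m+1)$-st simple root. The module
with this highest weight is obtained instead from (\ref{hw2}) with $s=1$.

\subsection{Characters and supercharacters}

Write $\po{x}=\prod_{t\ge0}(1-xp^t)$. For $l\in\Z$ define
\[
\vartheta_l(y)=\sum_{t\ge0}(-1)^tp^{t(t+1)/2+lt}y^t\quad(l\ge0),\qquad
\vartheta_l(y)=-\sum_{t<0}(-1)^tp^{t(t+1)/2+lt}y^t\quad(l<0),
\]
and let $\vartheta_l=\vartheta_l(1)$.

We use the BRST resolution of \cite{YZ}. Consider one pair $\xi,\eta$ with
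integer charges. The complex $\eta_0:\cC_l\to\cC_{l+1}$ is exact, and
$\eta_0$ lowers $\N$ by $l+1$. Let $\mathcal K_l\subset\cC_l$ be its kernel,
and let $O$ preserve the charge and commute with $\eta_0$. Then
\[
\tr_{\cC_l}(p^\N O)=\tr_{\mathcal K_l}(p^\N O)
+p^{l+1}\tr_{\mathcal K_{l+1}}(p^\N O).
\]
We iterate this upwards for $l\ge0$ and downwards for $l<0$. For finite sums
over $i$, and as power series in $p$, we obtain
\begin{equation}\label{brst}
\tr_{\cC_l}(p^\N O)=\sum_ib_iy_i^l\ \text{ for all }l
\quad\Longrightarrow\quad
\tr_{\mathcal K_l}(p^\N O)=\sum_ib_iy_i^l\,\vartheta_l(y_i).
\end{equation}

\begin{Proposition}\label{char}
The irreducible module $V^A$ has the character
\[
\tr_{V^A}\Big(p^{-d}\prod_iy_i^{h^i_0}\Big)=
\sum_{k,l}\frac{p^{\frac12\sum k_i(k_i+1)-\sum\sigma_jl_j}}{\po p^{\,m+2n-1}}
\prod_iy_i^{x_i-x_{i+1}}\prod_{j\in A}\vartheta_{l_j-r_j}
\prod_{j\in J\setminus A}(1-\vartheta_{l_j-r_j}),
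\]
where the sum runs over the sectors of $F$. The supercharacter is obtained
by inserting $(-1)^{|k|}$.
\end{Proposition}

\begin{proof}
In each sector we count the basis vectors of type $A$. By (\ref{brst}) with
$O=1$, the configurations of the $j$-th fermion with $(j,r_j)$ occupied
contribute $\vartheta_{l_j-r_j}/\po p$, out of a total of $1/\po p$. Only
the odd currents change $|k|$, and they change it by $\pm1$.
\end{proof}

\section{Correlation functions}

In this section $(m,n)=(2,1)$, $0<|q|<1$ and $\alpha\in\Z$. By corollary
\ref{n=1} we have $V(\mu_\alpha)=\Ker\eta_0\subset F_\alpha$.

\subsection{One-point functions}

The diagonal local operators of the $q$-deformed supersymmetric $t$-$J$
model, and their expectation values, are defined in \cite{YZ} by
\[
E_{11}=\phi^*_1(1)\phi_1(1),\qquad E_{22}=\phi^*_2(1)\phi_2(1),\qquad
E_{33}=-\phi^*_3(1)\phi_3(1),
\]
\[
\langle O\rangle_\alpha=
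\frac{\tr_{V(\mu_\alpha)}(q^{-2d+2h^2_0}O)}{\tr_{V(\mu_\alpha)}(q^{-2d+2h^2_0})}.
\]
The off-diagonal $E_{ij}$ change the weight and have expectation zero. Our
results concern these traces. Their identification with the infinite lattice
is a hypothesis of \cite{YZ}, which we neither use nor prove.

With $p=q^2$, put
\[
I_\alpha=\sum_{r\in\Z}\frac{p^{r(r-1)/2}}{1+p^{r-\alpha}},\quad
\Theta=\sum_{r\in\Z}p^{r(r-1)/2},\quad
W=\sum_{r\in\Z}\Big(\frac1{1+p^{r+1}}-\frac1{1+p^r}\Big)^2,\quad
B=\frac{\po p^2}{\po{-p}^2}.
\]
Here $I_\alpha$ is an Appell sum, and $B$ is Baxter's staggered polarization
\cite{Ba}.

\begin{Theorem}\label{corr}
The traces converge. If $I_\alpha\neq0$, which is always the case for real
$q$, then
\begin{align*}
\langle E_{11}+E_{22}\rangle_\alpha&=1-\langle E_{33}\rangle_\alpha
=\frac{q^{2\alpha-2}\,\Theta}{2I_\alpha},\\
\langle E_{11}-E_{22}\rangle_\alpha&=2W\,\langle E_{33}\rangle_\alpha
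-(-1)^\alpha\,\frac{q^{\alpha(\alpha-1)}B^3}{2I_\alpha}.
\end{align*}
\end{Theorem}

The proof occupies the next three subsections. Since $h^2_0=\alpha-k_1$, the
operator $-d+h^2_0$ differs by a constant from
\[
G=\N+G_1+G_2,\qquad G_1=\tfrac12k_1(k_1-1),\quad G_2=\tfrac12k_2(k_2+1).
\]
We first treat $p$ and $\zeta=z_2/z_1$ as independent formal variables, and
set
\[
Z=\tr_{V(\mu_\alpha)}p^G,\qquad
T_j(p,\zeta)=\tr_{V(\mu_\alpha)}\big(p^G\phi^*_j(z_1)\phi_j(z_2)\big).
\]
Convergence in theorem \ref{corr} means absolute convergence of these series
at $(p,\zeta)=(q^2,1)$.

\subsection{Factorization of the traces}

Define the following series in $u$:
\begin{align*}
L_i&=\frac{p^{G_i}u^{-k_i}}{\po p\po{qu}\po{pq/u}},\qquad
R_i=-\frac{p^{G_i}u^{-k_i-1}}{\po p\po{pqu}\po{q/u}}\qquad(i=1,2),\\
L_3&=\frac{\po p}{q-q^{-1}}\left(q^{-l-1}\vartheta_l(u/q)
\frac{\po{qu}}{\po{u/q}}
-q^{l+1}\vartheta_l(qu)\frac{\po{pq/u}}{\po{p/qu}}\right),\\
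R_3&=\frac{\po p}{q-q^{-1}}\left(q^{-l}\vartheta_l(u/q)
\frac{\po{pqu}}{\po{pu/q}}
-q^{l}\vartheta_l(qu)\frac{\po{q/u}}{\po{1/qu}}\right).
\end{align*}
Each factor $1/\po{bu^{\pm1}}$ is expanded in powers of $u^{\pm1}$. Write
$f|_r$ for the coefficient of $u^r$ in $f$, and put
\[
\{f,f',f''\}=\sum_{r\in\Z}f|_r\;f'|_r\;f''|_r\;(q\zeta)^r.
\]

\begin{Proposition}\label{fact}
We have
\begin{equation}\label{T}
T_j(p,\zeta)=(q\zeta)^\alpha\po{q^2\zeta}\po{p/\zeta}
\sum_{k_1+k_2-l=\alpha}P_j,
\end{equation}
where
\begin{align*}
P_1&=\{L_1,\ R_2-qL_2,\ q^{-1}L_3-R_3\},\\
P_2&=\{R_1-q^{-1}L_1,\ L_2,\ q^{-1}L_3-R_3\},\\
P_3&=\{R_1-q^{-1}L_1,\ q^{-1}L_2-R_2,\ L_3\}.
\end{align*}
Both sides converge absolutely for $|p|<1$ and $|p|<|\zeta|<|q|^{-2}$.
\end{Proposition}

\begin{proof}
Put
\[
O_0=\phi_1^*(z_1),\quad O_1=X^{-,1}(w_1),\quad O_2=X^{-,2}(w_2),\quad
O_3=\phi_3(z_2).
\]
Let $w_0=qz_1$, $w_3=q^2z_2$ and $u_i=w_i/w_{i-1}$, so that
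$u_1u_2u_3=q\zeta$. By (\ref{VO}), $\phi^*_j\phi_j$ is the residue in
$w_1,w_2$ of a combination of products of $O_0,\dots,O_3$. Each product
contains every $O_a$ once, with $O_0$ to the left of $O_3$.

By appendix A, such a product acts on $F_{k,l}$ as
\[
\pm(q\zeta)^\alpha u_1^{-k_1}u_2^{-k_2}u_3^{-l}\,(w_0-qw_3)\,C_1C_2C_3\;Y.
\]
Here $Y$ is the normal ordered exponential of the nonzero $h$-modes, which
does not depend on the order. The factor $C_i$ is given by
\[
\begin{array}{c|cc}
 & O_{i-1}\text{ left of }O_i & O_{i-1}\text{ right of }O_i\\ \hline
i=1,2 & (w_{i-1}-qw_i)^{-1} & -(w_i-qw_{i-1})^{-1}\\
i=3 & (w_2-qw_3)\chi(w_2)\eta(w_3) & (w_3-qw_2)\eta(w_3)\chi(w_2).
\end{array}
\]
The overall sign is minus exactly when $O_2$ is to the left of $O_0$. This
happens only in the term $f_2\phi_2^*\phi_3$.

Both forms of $C_3$ commute with $\eta_0$. We take the trace over $\cH$ by
(A.1), and over $\mathcal K_l$ by (A.2) and (\ref{brst}). The
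self-contractions of $O_1$ and $O_3$ cancel. The pair $O_0,O_3$ gives
$w_0\po{q^2\zeta}\po{p/\zeta}$.

Multiplication by $w_1w_2$ turns the residue into a constant term. We attach
the factor $w_{i-1}$ to $C_i$, and the factor $p^{G_i}/\po p$ to $C_i$ for
$i=1,2$. The terms depending on $u_i$ then combine to $L_i(u_i)$ in the left
column of the table, and to $R_i(u_i)$ in the right column. The constant
term in $w_1,w_2$ of $f(u_1)f'(u_2)f''(u_3)$ is $\{f,f',f''\}$. The
coefficients in (\ref{VO}) now give (\ref{T}).

For convergence, let $|p|\le p_0<1$, and let $\varrho>1$ be close to $1$.
The function $\vartheta_l(y)$ is bounded on each circle $|y|=$ const,
uniformly in $l$ and $p$, since $lt\ge0$ in its definition. For $i=1,2$, the
series $L_i$ converges on $p_0|q|<|u|<|q|^{-1}$, and $R_i$ converges on
$|q|<|u|<|p_0q|^{-1}$. The two terms of $L_3$ converge on $0<|u|<|q|$ and on
$|u|>p_0/|q|$. Those of $R_3$ converge on $0<|u|<|q|/p_0$ and on
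$|u|>1/|q|$.

Cauchy's estimate therefore bounds the coefficient of $u^r$ by
\[
C^{1+|k_i|}p_0^{G_i}(\varrho|q|)^{|r|}\quad\text{for }L_i,R_i\ (i=1,2),
\qquad C^{1+|l|}(\varrho/|q|)^{|r|}\quad\text{for }L_3,R_3 ,
\]
where the bars denote absolute values and $C$ is a constant. For each of
$L_1,L_2,L_3$ there is an additional factor $p_0^{|r|}$ when $r<0$.

Every term of $P_j$ contains $L_j$. So the sum over $r$ is dominated by
geometric series with ratios $\varrho^3|q^2\zeta|$ and
$\varrho^3p_0/|\zeta|$. The sum over $k_1,k_2$ has Gaussian decay. Thus the
right side of (\ref{T}) converges absolutely and locally uniformly in the
stated domain. Its Taylor--Laurent series in $(p,\zeta)$, which is $T_j$,
therefore converges absolutely there.
\end{proof}

\subsection{Summation over the sectors}

From now on $p=q^2$ and $\zeta=1$. Let $\theta(x)=\po x\po{p/x}$, and put
\[
\Xi(s)=\po p\frac{\theta(-s)\theta(-ps)}{\theta(s)},\qquad
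g_r=\frac1{1+p^rs},\qquad \Delta_r=g_{r+1}-g_r=(1-p)p^rs\,g_rg_{r+1},
\]
\[
\rho_{1,r}=\Delta_{r+1}(2g_{r+1}-1),\qquad
\rho_{2,r}=\Delta_r(2g_{r+1}-1),\qquad \rho_{3,r}=\Delta_r .
\]
The function $\Xi$ has double zeros on $-p^\Z$, and these cancel the poles
of the $\rho_{j,r}$. Let $\Cin$ and $\Cout$ denote the coefficient of
$s^{-\alpha}$ in the Laurent expansion on $|p|<|s|<1$ and on
$1<|s|<|p|^{-1}$, respectively.

\begin{Proposition}\label{single}
We have $Z=\Cin\Xi=2I_\alpha/B$, and
\[
T_j=p^{\alpha-1}\Big(\sum_{r\ge0}\Cin(s^{-1}\Xi\rho_{j,r})
+\sum_{r<0}\Cout(s^{-1}\Xi\rho_{j,r})\Big).
\]
\end{Proposition}

\begin{proof}
By proposition \ref{char},
$Z=\po p^{-3}\sum_{k_1+k_2-l=\alpha}p^{G_1+G_2}\vartheta_l$. By (B.1) and
(B.4) this is $\Cin\Xi$. Now expand $\po p\theta(-ps)$ by (B.1) and
$\theta(-s)/\theta(s)$ by (B.2). Since $\theta(-1)=2\po{-p}^2$, we get
$Z=2I_\alpha/B$.

For $T_j$ we fix $r$ and impose the condition $k_1+k_2-l=\alpha$ by
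generating functions. Put $\hat L_i=\sum_{k_i}(qs)^{-k_i}L_i$ for $i=1,2$ and
$\hat L_3=\sum_l(qs)^lL_3$, coefficientwise in $u$, and define $\hat R_i$
likewise. The sum over sectors is then $q^\alpha$ times the coefficient of
$s^{-\alpha}$ in the product of the three hatted factors.

For $i=1,2$, formula (B.1) gives $\hat L_i=(1-q/u)S_i$ and
$\hat R_i=(q-1/u)S_i$ on $|q|<|u|<|q|^{-1}$, where
$S_1=\theta(-pqsu)/\theta(qu)$ and $S_2=\theta(-qsu)/\theta(qu)$. By (B.2),
\[
S_1|_r=\frac{\theta(-ps)\,q^r}{\po p^2}\,g_{r+1},\qquad
S_2|_r=\frac{\theta(-s)\,q^r}{\po p^2}\,g_r .
\]

In $L_3$ and $R_3$ the quotients of infinite products reduce to geometric
series. Using (B.5), we find
\begin{align*}
L_3&=-\frac{\po p\,q^{-l}}{1-p}
\Big(\vartheta_l(y)\sum_{r\in\Z}y^r-\sum_{r<0}y^r\Big),& y&=u/q,\\
R_3&=-\frac{\po p\,q^{1-l}}{1-p}
\Big(\vartheta_l(y/p)\sum_{r\in\Z}y^r-\sum_{r<0}y^r\Big),& y&=qu .
\end{align*}
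The coefficients of $y^r$ in the two brackets are
$\vartheta_l-\mathbf 1_{r<0}$ and $\vartheta_{l-1}-\mathbf 1_{r<0}$. Hence
(B.4) gives
\[
\hat L_3|_r=-\frac{\po p^3\,q^{-r}}{(1-p)\theta(s)},\qquad
\hat R_3|_r=qp^rs\,\hat L_3|_r .
\]
These formulae hold on the inner annulus for $r\ge0$, and on the outer
annulus for $r<0$.

We now use $g_r-pg_{r+1}=(1-p)g_rg_{r+1}$. Apart from the common prefactor
$-q^r\Xi/((1-p)\po p^2)$, the three hatted coefficients in $P_j$ are
\[
\begin{array}{c|ccc}
j=1&(1-p)g_{r+1}g_{r+2}&-q(1-p)g_{r+1}&q^{-1}(1-p^{r+1}s)\\
j=2&-q^{-1}(1-p)g_{r+1}&(1-p)g_rg_{r+1}&q^{-1}(1-p^{r+1}s)\\
j=3&-q^{-1}(1-p)g_{r+1}&q^{-1}(1-p)g_r&1 .
\end{array}
\]
Since $(1-p^{r+1}s)g_{r+1}=2g_{r+1}-1$, the product along row $j$ is
$-(1-p)p^{-r-1}s^{-1}\rho_{j,r}$. It remains to multiply by $q^r$ from
$\{\,,\,,\,\}$, by $q^\alpha\po p^2$ from (\ref{T}), and by $q^\alpha$ from
the generating functions. This gives the stated formula.
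\end{proof}

\subsection{Evaluation of the series}

\begin{proof}[Proof of theorem \ref{corr}]
The only pole of $s^{-1}\Xi\rho_{j,r}$ on $|s|=1$ is at most a simple pole
at $s=1$. Moreover
\[
\kappa:=\lim_{s\to1}(1-s)\Xi(s)=2\Theta/B .
\]
So for this function $\Cin-\Cout=\kappa\rho_{j,r}(1)$. We use this to move
every term of proposition \ref{single} to the outer annulus.

The series $\rho_j(s)=\sum_{r\in\Z}\rho_{j,r}(s)$ converges locally
uniformly there, and $\rho_j(ps)=\rho_j(s)$. Also
$s^{-1}\Xi(s)=-p\,\Xi(ps)$. Hence
$\Cout(s^{-1}\Xi\rho_j)=-p^{1-\alpha}\Cin(\Xi\rho_j)$, and
\begin{equation}\label{Tj}
T_j=-\Cin(\Xi\rho_j)+p^{\alpha-1}\kappa\,\beta_j,\qquad
\beta_j=\sum_{r\ge0}\rho_{j,r}(1).
\end{equation}

Let $\mathcal W(s)=\sum_{r\in\Z}\Delta_r^2$, so that $\mathcal W(1)=W$. With
$b_r=g_r^2-g_r$ we have
\[
\rho_{1,r-1}=b_{r+1}-b_r-\Delta_r^2,\qquad
\rho_{2,r}=b_{r+1}-b_r+\Delta_r^2 .
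\]
Now $g_r\to1$ as $r\to+\infty$ and $g_r\to0$ as $r\to-\infty$. At $s=1$ we
have $g_0=\frac12$, $\rho_{1,-1}=0$ and $\Delta_r=\Delta_{-1-r}$.
Telescoping gives
\[
(\rho_1,\rho_2,\rho_3)=(-\mathcal W,\ \mathcal W,\ 1),\qquad
(\beta_1,\beta_2,\beta_3)=
\big(\tfrac14-\tfrac W2,\ \tfrac14+\tfrac W2,\ \tfrac12\big).
\]
Thus
\[
T_1+T_2=\tfrac12p^{\alpha-1}\kappa,\qquad
-T_3=Z-\tfrac12p^{\alpha-1}\kappa .
\]
Dividing by $Z=2I_\alpha/B$ gives the first line of the theorem.

The function $\mathcal W$ is elliptic on $\C^\times/p^\Z$. Its only pole is
at $s=-1$, with leading term $2/(1+s)^2$. The same is true of
$\frac12B^2\theta(s)^2/\theta(-s)^2$. An elliptic function with at most one
simple pole is constant, so
\[
\mathcal W(s)=W+\frac{B^2}2\,\frac{\theta(s)^2}{\theta(-s)^2},\qquad
\Xi\mathcal W=W\,\Xi+\frac{B^2}2\,s^{-1}\po p\theta(s).
\]
By (\ref{Tj}) and (B.1),
\[
T_1-T_2=2\,\Cin(\Xi\mathcal W)-p^{\alpha-1}\kappa W
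=-2WT_3-(-1)^\alpha p^{\alpha(\alpha-1)/2}B^2 .
\]
Dividing by $Z$ gives the second line.
\end{proof}

\noindent{\it Remark.} The three traces were computed separately. The
identity $\sum_j\langle E_{jj}\rangle_\alpha=1$, which is required by the
invertibility relations of \cite{YZ}, was not used. It is therefore a check
on the calculation.

\begin{Corollary}
Let $q$ be real. Then $0<\langle E_{33}\rangle_\alpha<\frac12$ for
$\alpha\ge2$, and $\langle E_{33}\rangle_\alpha<0$ for $\alpha\le1$.
\end{Corollary}

\begin{proof}
The substitutions $r\to2\alpha-r$ and $r\to1-r$ in the definition of
$I_\alpha$ give $I_\alpha=p^{\alpha-1}I_{2-\alpha}$ and
$I_\alpha+I_{1-\alpha}=\Theta$. Hence
$\langle E_{33}\rangle_\alpha=1-\Theta/(2I_{2-\alpha})$. The sequence
$I_\alpha$ is strictly decreasing and lies between $0$ and $\Theta$. So
$I_\alpha>\Theta/2$ for $\alpha\le0$, and $I_\alpha<\Theta/2$ for
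$\alpha\ge1$.
\end{proof}

In particular, for $\alpha\le1$ these expectation values cannot be read as
probabilities.

\section*{Appendix A}

Here we collect the normal ordering and trace formulae. Let $Y_a(w_a)$ be
the normal ordered exponential of the $h$-fields in $O_a$. The oscillator
relations give
\[
Y_a(w)Y_b(w')=w^{\deg f_{ab}}f_{ab}(w'/w)\,\nor{Y_a(w)Y_b(w')},
\]
where $f_{ab}=f_{ba}$,
\[
f_{01}=f_{12}=\frac1{1-qx},\qquad f_{03}=f_{23}=1-qx,\qquad
f_{11}=\frac1{f_{33}}=(1-x)(1-q^2x),
\]
and all other $f_{ab}$ equal $1$. The zero modes of $\nor{Y_0Y_1Y_2Y_3}$ act
on $F_{k,l}$ by
$w_0^{k_1-\alpha}w_1^{k_2-k_1}w_2^{l-k_2}w_3^{\alpha-l}$.

The operators $O_0,O_1,O_2,O_3$ carry the signs $(-1)^{k_2}$,
$-(-1)^{k_1}$, $(-1)^{k_1}$, $(-1)^{k_2}$. They shift $k$ by $(0,-1)$,
$(-1,1)$, $(0,-1)$, $(1,1)$, respectively. The total sign of $O_0O_1O_2O_3$
is therefore $+1$. Reversing one of the pairs $(0,1)$, $(1,2)$, $(0,2)$
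changes this sign, and reversing $(1,3)$ or $(2,3)$ does not.

The Clavelli--Shapiro formula for the trace of a normal ordered exponential
\cite{CS} gives
\begin{equation}
\tr_{\cH}(p^\N Y)=\frac1{\po p^2}\prod_{a,b=0}^3\ \prod_{t\ge1}
f_{ab}(p^tw_b/w_a),\tag{A.1}
\end{equation}
\begin{equation}
\tr_{\cC_l}\big(p^\N\xi(v)\eta(w)\big)
=\frac{(w/v)^l\po p}{v\po{w/v}\po{pv/w}},\qquad
\tr_{\cC_l}\big(p^\N\eta(w)\xi(v)\big)
=\frac{(w/v)^l\po p}{w\po{v/w}\po{pw/v}}.\tag{A.2}
\end{equation}

\section*{Appendix B}

We have $\theta(p/x)=\theta(x)$ and $\theta(px)=-x^{-1}\theta(x)$. We use
three classical identities. They are Jacobi's triple product, Kronecker's
case of the ${}_1\psi_1$ sum (for both see \cite{GR}), and the partial
fraction expansion of $1/\theta$:
\begin{align}
\sum_{k\in\Z}p^{k(k-1)/2}x^k&=\po p\,\theta(-x),\tag{B.1}\\
\frac{\theta(ay)}{\theta(y)}&=\frac{\theta(a)}{\po p^2}
\sum_{r\in\Z}\frac{y^r}{1-ap^r}\qquad(|p|<|y|<1),\tag{B.2}\\
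\frac{\po p^2}{\theta(s)}&=\sum_{t\in\Z}\frac{(-1)^tp^{t(t+1)/2}}{1-p^ts}.
\tag{B.3}
\end{align}
Expanding each term of (B.3) in a geometric series, we get
\begin{equation}
\frac{\po p^2}{\theta(s)}=
\begin{cases}
\sum_{l\in\Z}\vartheta_l\,s^l,&|p|<|s|<1,\\[2pt]
\sum_{l\in\Z}(\vartheta_l-1)\,s^l,&1<|s|<|p|^{-1}.
\end{cases}\tag{B.4}
\end{equation}
Finally,
\begin{equation}
\vartheta_l(y)=1-p^{l+1}y\,\vartheta_l(py),\qquad
\vartheta_l(p^{-1})=\vartheta_{l-1}.\tag{B.5}
\end{equation}
The first relation is a shift of the summation index. The second is
immediate for $l\ne0$. For $l=0$ it follows from
$\sum_{t\in\Z}(-1)^tp^{t(t-1)/2}=0$.

\begin{thebibliography}{99}
\bibitem{DFJMN} B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki,
Commun. Math. Phys. 151 (1993) 89.
\bibitem{JM} M. Jimbo and T. Miwa, {\it Algebraic analysis of solvable
lattice models}, CBMS 85, AMS, 1995.
\bibitem{FJ} I. B. Frenkel and N. Jing, Proc. Natl. Acad. Sci. USA 85 (1988)
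9373.
\bibitem{Ba} R. J. Baxter, J. Stat. Phys. 9 (1973) 145.
\bibitem{Ko} Y. Koyama, {\it Staggered polarization of vertex models with
$U_q(\widehat{sl}(n))$-symmetry}, hep-th/9307197.
\bibitem{KSU} K. Kimura, J. Shiraishi and J. Uchiyama, Commun. Math. Phys.
188 (1997) 367, q-alg/9605047.
\bibitem{BCMN} P. Bouwknegt, A. Ceresole, J. G. McCarthy and P. van
Nieuwenhuizen, Phys. Rev. D39 (1989) 2971.
\bibitem{YZ} W.-L. Yang and Y.-Z. Zhang, {\it Highest weight representations
of $\Uq$ and correlation functions of the $q$-deformed supersymmetric
$t$-$J$ model}, math/9812027.
\bibitem{YZ2} W.-L. Yang and Y.-Z. Zhang, {\it Level-one highest weight
representation of $U_q[\widehat{sl(N|1)}]$ and bosonization of the
multi-component super $t$-$J$ model}, math/0001154.
\bibitem{Koj} T. Kojima, {\it Commutation relations of vertex operators for
$U_q(\widehat{sl}(M|N))$}, arXiv:1807.02273.
\bibitem{BM} L. Bezerra and E. Mukhin, {\it Quantum toroidal algebra
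associated with $\mathfrak{gl}_{m|n}$}, arXiv:1904.07297.
\bibitem{KW} V. G. Kac and M. Wakimoto, {\it Integrable highest weight
modules over affine superalgebras and Appell's function}, math-ph/0006007.
\bibitem{LW} J. Lepowsky and R. L. Wilson, Proc. Natl. Acad. Sci. USA 78
(1981) 7254.
\bibitem{BV} A. H. Bougourzi and L. Vinet, {\it A quantum analogue of the
$\mathcal Z$ algebra}, q-alg/9504009.
\bibitem{J} N. Jing, {\it Quantum Z-algebras and representations of quantum
affine algebras}, math/9806043.
\bibitem{Y} H. Yamane, Publ. RIMS 35 (1999) 321.
\bibitem{KR} V. G. Kac and A. K. Raina, {\it Bombay lectures on highest
weight representations of infinite dimensional Lie algebras}, World
Scientific, 1987.
\bibitem{CS} L. Clavelli and J. A. Shapiro, Nucl. Phys. B57 (1973) 490.
\bibitem{GR} G. Gasper and M. Rahman, {\it Basic hypergeometric series}, 2nd
ed., Cambridge University Press, 2004.
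\end{thebibliography}

\end{document}
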